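\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathrm{B}}
\newcommand{\F}[3]{{}_2F_1\!\left[\begin{matrix}#1\\#2\end{matrix};#3\right]}

\allowdisplaybreaks

\begin{document}

\title[An elementary proof of curious beta integrals]
{An elementary proof of the curious\\
beta integral evaluations\\ of Gasper and Schlosser}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gasper and Schlosser extended Euler's beta integral by two free
parameters, using a matrix inversion, basic hypergeometric series and
a limit $q\to1$. We prove their formula in full generality from
Euler's integral for the ${}_2F_1$ function, an interchange of two
integrations and elementary substitutions. Their second evaluation
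turns out to be a corollary of the first.
\end{abstract}

\maketitle

\section{Introduction}

In most extensions of Euler's beta integral
\begin{equation}\label{beta}
\B(\alpha,\beta):=\int_0^1t^{\alpha-1}(1-t)^{\beta-1}\,dt
=\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha+\beta)},
\qquad\Re(\alpha),\Re(\beta)>0,
\end{equation}
the additional parameters appear on both sides.
Gasper and Schlosser \cite[Th.~5.1]{GS} discovered an extension whose
two new parameters $a$ and $c$ leave the value unchanged:
\begin{multline}\label{main}
\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha+\beta)}=
(c-(a+1)^2)\int_0^1
\frac{(c-a(a+t))^\beta\,(c-(a+1)(a+t))^{\beta-1}}
{(c-(a+t)^2)^{2\beta}}\\\times
\F{\alpha-\beta-1,-\beta}{\alpha}{\frac{(a+t)t}{c-a(a+t)}}\,
t^{\alpha-1}\,(1-t)^{\beta-1}\,dt.
\end{multline}
For $\alpha=\beta+1$ the ${}_2F_1$ equals $1$, and the formula becomes
\begin{multline}\label{special}
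\frac{\Gamma(\beta)^2}{2\,\Gamma(2\beta)}=
(c-(a+1)^2)\int_0^1
\frac{(c-a(a+t))^\beta\,(c-(a+1)(a+t))^{\beta-1}}
{(c-(a+t)^2)^{2\beta}}\\\times
t^{\beta}\,(1-t)^{\beta-1}\,dt.
\end{multline}

The proof in \cite{GS} combines a case of Krattenthaler's matrix
inverse \cite{Kr} with a transformation of Heine, reads the resulting
$q$-series as a $q$-integral, and lets $q$ tend to $1$.
Schlosser \cite{Sc} obtained further integrals by the same route.
Other methods have been applied to special cases. It is noted in
\cite{GS} that the case $c=0$ is contained in a fractional integral of
Erd\'elyi \cite{Er}. Ekhad \cite{Ek} treated two of the identities of
\cite{GS}, for integer values of their exponent parameter, by means of
computer-generated recurrences of order three. As we recall, \cite{Sc}
also reports an unpublished proof of \eqref{special} by M.~Rahman,
based on manipulations of hypergeometric series; we have not seen that
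proof. We know of no earlier proof of the general formula \eqref{main}
that avoids $q$-series.

Our proof rests on the observation that the factors in \eqref{main}
which involve $a$ and $c$ are values of the single function
$c-(a+r)(a+t)$, which is symmetric in $r$ and $t$ and affine in each.
Euler's integral expresses the ${}_2F_1$ through the same function.
When the two integrations are interchanged, the inner integral is a
copy of \eqref{special} on the interval $[r,1]$, and a reflection of
that interval evaluates it.

Both devices are classical. Interchanging integrations is the usual
way to prove fractional integral formulas for the ${}_2F_1$
(cf.\ \cite[\S~2.9]{AAR}). Averaging an integral with its image under
$y\mapsto\mathrm{const}/y$ is the method of Cauchy and Schl\"omilch,
whose history, including its connection with a beta-type integral of
Liouville, is told in \cite{AG}. In a similar spirit, Bostan, Chamizo
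and Sundqvist \cite{BCS} replaced the computer proof of a different
integral identity by a fractional linear substitution.

After fixing notation in Section~\ref{secpre}, we evaluate the inner
integral in Section~\ref{secelem}. In Section~\ref{secint} we prove
\eqref{main} and deduce from it the other evaluation of Gasper and
Schlosser, \cite[Th.~5.2]{GS}. The $q$-series expansions of \cite{GS}
are neither used nor reproved.

\section{Preliminaries}\label{secpre}

\subsection{The hypergeometric function}

With $(A)_j:=A(A+1)\cdots(A+j-1)$, let
\begin{equation*}
\F{A,B}{C}{x}:=\sum_{j\ge0}\frac{(A)_j(B)_j}{j!\,(C)_j}\,x^j,
\qquad |x|<1.
\end{equation*}
Its principal branch is holomorphic in $(A,B,C,x)$ for $\Re(C)>0$ and
$x\in\mathbb C\setminus[1,\infty)$, see \cite[Ch.~5, \S~9]{Ol}.
For such $x$ and $\Re(C)>\Re(A)>0$ it is given by Euler's integral
\cite[Th.~2.2.1]{AAR}
\begin{equation}\label{euler}
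\F{A,B}{C}{x}=\frac1{\B(A,C-A)}
\int_0^1s^{A-1}(1-s)^{C-A-1}(1-sx)^{-B}\,ds.
\end{equation}
For Theorem~\ref{th2} only, we also need Pfaff's polynomial identity
\cite[Eq.~(2.3.14)]{AAR}
\begin{equation}\label{pfaff}
\F{-k,B}{C}{x}=\frac{(C-B)_k}{(C)_k}\,\F{-k,B}{B+1-k-C}{1-x},
\end{equation}
where $k$ is a nonnegative integer, $(C)_k(C-B)_k\ne0$, and both sums
stop at $j=k$.

\subsection{Parameters and branches}\label{secpar}

In \cite{GS} the parameters are assumed to be such that the integrals
are well defined, with no poles on the path. To make this explicit,
call $(a,c)\in\mathbb C^2$ \emph{admissible} if the argument of the
${}_2F_1$ in \eqref{main} stays in the cut plane, that is, if
\begin{equation*}
c-a(a+t)\ne0\quad\text{and}\quad
x(t):=\frac{(a+t)t}{c-a(a+t)}\notin[1,\infty)
\qquad(0\le t\le1).
\end{equation*}
For real $a$ and $c$ this says exactly that the denominators
$c-(a+t)^2$ and $c-a(a+t)$ have no zero in $[0,1]$, because their
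quotient is $1-x(t)$ and $x(0)=0$. For complex parameters see also
Remark~\ref{rem}.

If $(a,c)$ is admissible, then $c\ne a^2$ and we can write
\begin{equation}\label{defP}
\frac{c-(a+r)(a+t)}{c-a^2}=P(r,t):=1+\mu(r+t)+\nu rt,
\end{equation}
with $\mu=a/(a^2-c)$ and $\nu=1/(a^2-c)$. Since $P$ is affine in its
first variable,
\begin{equation}\label{xP}
x(t)=1-\frac{P(t,t)}{P(0,t)}\qquad\text{and}\qquad
1-sx(t)=\frac{P(st,t)}{P(0,t)}.
\end{equation}
Thus $P(r,t)\ne0$ for $0\le r\le t\le1$. By symmetry, $(\mu,\nu)$ lies
in the open set
\begin{equation*}
\mathcal D:=\{(\mu,\nu)\in\mathbb C^2:
P\text{ has no zero in }[0,1]^2\}.
\end{equation*}
This set is connected: the path $(\varepsilon\mu,\varepsilon^2\nu)$,
$0\le\varepsilon\le1$, joins $(\mu,\nu)$ to the origin within
$\mathcal D$, as it replaces $P(r,t)$ by
$P(\varepsilon r,\varepsilon t)$.

For any $(\mu,\nu)\in\mathcal D$ and $t\in[0,1]$, the values
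$P(r,t)/P(0,t)$, $0\le r\le1$, form a segment that starts at $1$ and
misses $0$, and therefore misses $(-\infty,0]$. So $x(t)$, now defined
by \eqref{xP}, avoids $[1,\infty)$, and
\begin{equation}\label{defW}
W(t):=\frac{P(1,1)}{P(0,t)}
\left(\frac{P(1,t)}{P(0,t)}\right)^{\beta-1}
\left(\frac{P(t,t)}{P(0,t)}\right)^{-2\beta},
\end{equation}
with principal powers, is holomorphic in $(\mu,\nu)\in\mathcal D$.
This $W(t)$ is the product of the factors in the first line of the
right-hand side of \eqref{main}, and \eqref{defW} fixes its branch.
For real $a$ and $c$ it agrees with taking the principal value of each
power in \eqref{main}.

\section{Two elementary integrals}\label{secelem}

\begin{Lemma}\label{lem1}
Let $u,v,w>0$ and $\Re(\beta)>0$. Then
\begin{equation}\label{lem1id}
\int_0^\infty
\left(\frac{y(u+vy)(v+wy)}{(u+2vy+wy^2)^2}\right)^{\beta}
\frac{w\,dy}{v+wy}=\frac12\,\B(\beta,\beta).
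\end{equation}
\end{Lemma}

\begin{proof}
Call the integral $J$; it converges absolutely. Put
$z=y(v+wy)/(u+vy)$, so that the expression in large parentheses is
$z/(1+z)^2$. The substitution $y\mapsto u/(wy)$ sends $z$ to $1/z$,
which leaves this expression unchanged. Hence
\begin{equation*}
J=\int_0^\infty\left(\frac z{(1+z)^2}\right)^{\beta}\frac{w\,dy}{v+wy}
=\int_0^\infty\left(\frac z{(1+z)^2}\right)^{\beta}
\frac{u\,dy}{y(u+vy)}.
\end{equation*}
Now
\begin{equation*}
\frac w{v+wy}+\frac u{y(u+vy)}
=\frac w{v+wy}+\frac1y-\frac v{u+vy}=\frac1z\,\frac{dz}{dy}.
\end{equation*}
In particular, $z$ increases from $0$ to $\infty$ with $y$. Adding the
two integrals gives
$2J=\int_0^\infty z^{\beta-1}(1+z)^{-2\beta}\,dz$, and $z=t/(1-t)$
turns this into $\B(\beta,\beta)$.
\end{proof}

Since $\frac12\B(\beta,\beta)=\B(\beta+1,\beta)$, the case $r=0$ of the
next lemma is \eqref{special} for real parameters.

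\begin{Lemma}\label{lem2}
Let $P(r,t)=1+\mu(r+t)+\nu rt$ be positive on $[0,1]^2$, and let
$\Re(\beta)>0$. Then, for $0\le r<1$,
\begin{multline}\label{lem2id}
P(1,1)\int_r^1\frac{P(r,t)^\beta\,P(1,t)^{\beta-1}}{P(t,t)^{2\beta}}\,
(t-r)^\beta\,(1-t)^{\beta-1}\,dt\\
=\B(\beta+1,\beta)\,(1-r)^{2\beta}.
\end{multline}
\end{Lemma}

\begin{proof}
Put $u=P(r,r)$, $v=P(r,1)$, $w=P(1,1)$, and substitute
$t=(r+y)/(1+y)$ with $0<y<\infty$. Then
\begin{equation*}
t-r=\frac{(1-r)y}{1+y},\qquad 1-t=\frac{1-r}{1+y},\qquad
dt=\frac{(1-r)\,dy}{(1+y)^2}.
\end{equation*}
As $t$ is a weighted mean of $r$ and $1$, and $P$ is symmetric and
affine in each variable,
\begin{equation*}
P(r,t)=\frac{u+vy}{1+y},\quad P(1,t)=\frac{v+wy}{1+y},\quad
P(t,t)=\frac{u+2vy+wy^2}{(1+y)^2}.
\end{equation*}
The powers of $1+y$ cancel, and the left-hand side of \eqref{lem2id}
becomes $(1-r)^{2\beta}$ times the integral in \eqref{lem1id}.
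\end{proof}

\section{The beta-type integrals}\label{secint}

We now come to the main result.

\begin{Theorem}[Gasper and Schlosser {\cite[Th.~5.1]{GS}}]\label{th1}
Let $\Re(\alpha),\Re(\beta)>0$, and let $(a,c)$ be admissible. Then
\eqref{main} holds. In the notation of Section~\ref{secpar},
\begin{equation}\label{th1id}
\int_0^1W(t)\,\F{\alpha-\beta-1,-\beta}{\alpha}{x(t)}\,
t^{\alpha-1}\,(1-t)^{\beta-1}\,dt=\B(\alpha,\beta).
\end{equation}
\end{Theorem}

We prove \eqref{th1id} for all $(\mu,\nu)\in\mathcal D$. The point
$\mu=\nu=0$, which corresponds to $c\to\infty$, gives back \eqref{beta}.

\begin{proof}[Proof of Theorem~\ref{th1}]
Fix $\beta$ and call the integral $I$. It converges locally uniformly
on the connected open set $\{\Re(\alpha)>0\}\times\mathcal D$, so both
sides of \eqref{th1id} are holomorphic there in $(\alpha,\mu,\nu)$.
By the identity theorem it suffices to prove \eqref{th1id} on a
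nonempty open set of real points. We may therefore assume that
$\alpha,\mu,\nu$ are real, that $P>0$ on $[0,1]^2$, and that
$\gamma:=\alpha-\beta-1$ has positive real part.

By \eqref{xP}, Euler's integral \eqref{euler} with $s=r/t$ reads
\begin{equation*}
t^{\alpha-1}P(0,t)^\beta\,\F{\gamma,-\beta}{\alpha}{x(t)}
=\frac1{\B(\gamma,\beta+1)}
\int_0^tr^{\gamma-1}(t-r)^\beta P(r,t)^\beta\,dr.
\end{equation*}
Insert this into $I$, where now
$W(t)=P(1,1)P(0,t)^\beta P(1,t)^{\beta-1}P(t,t)^{-2\beta}$.
We get an integral over $0<r<t<1$ whose integrand is
$r^{\gamma-1}(1-t)^{\beta-1}$ times a bounded function, so we may
integrate over $t$ first. The inner integral is the one in
Lemma~\ref{lem2}, and therefore
\begin{align*}
I&=\frac{\B(\beta+1,\beta)}{\B(\gamma,\beta+1)}
\int_0^1r^{\gamma-1}(1-r)^{2\beta}\,dr\\
&=\frac{\Gamma(\beta+1)\Gamma(\beta)}{\Gamma(2\beta+1)}\cdot
\frac{\Gamma(\alpha)}{\Gamma(\gamma)\Gamma(\beta+1)}\cdot
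\frac{\Gamma(\gamma)\Gamma(2\beta+1)}{\Gamma(\alpha+\beta)}
=\B(\alpha,\beta).\qedhere
\end{align*}
\end{proof}

The second evaluation in \cite{GS} has a further parameter $e$ and is
derived there from a separate $q$-series expansion. Gasper and
Schlosser point out that its case $e=0$ follows from \eqref{main} and
\eqref{pfaff}. The binomial theorem then gives every other value of~$e$.

\begin{Theorem}[Gasper and Schlosser {\cite[Th.~5.2]{GS}}]\label{th2}
Let $m$ be a nonnegative integer, $\Re(\beta)>\max(0,m-1)$ and $e\ne1$,
and let $(a,c)$ be admissible. Then
\begin{multline}\label{th2id}
\frac{\Gamma(\beta)^2}{2\,\Gamma(2\beta)}=
(c-(a+1)^2)\int_0^1
\frac{(c-a(a+t))^\beta\,(c-(a+1)(a+t))^{\beta-1}}
{(c-(a+t)^2)^{2\beta}}\\\times
\F{-\beta,-m}{-2\beta}{\frac{c-(a+t)^2}{(c-a(a+t))(1-et)}}\\\times
\left(\frac{1-et}{1-e}\right)^m t^{\beta-m}\,(1-t)^{\beta-1}\,dt.
\end{multline}
\end{Theorem}

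\begin{proof}
For $0\le k\le m$ let
\begin{equation*}
F_k(\xi):=\F{-\beta,-k}{-2\beta}{\xi}
=\sum_{j=0}^k\binom kj\frac{(-\beta)_j}{(-2\beta)_j}\,(-\xi)^j.
\end{equation*}
Take $\alpha=\beta+1-k$ in \eqref{th1id}. By \eqref{pfaff}, the
${}_2F_1$ there is $F_k(1-x(t))$ multiplied by
\begin{equation*}
\frac{(2\beta+1-k)_k}{(\beta+1-k)_k}
=\frac{\B(\beta+1-k,\beta)}{\B(\beta+1,\beta)}.
\end{equation*}
Consequently,
\begin{equation}\label{ezero}
\int_0^1W(t)\,F_k(1-x(t))\,t^{\beta-k}\,(1-t)^{\beta-1}\,dt
=\B(\beta+1,\beta).
\end{equation}
Comparing coefficients of $\xi^j$, with the help of
$\binom mk\binom kj=\binom mj\binom{m-j}{k-j}$ and the binomial
theorem, we find
\begin{equation*}
(1-et)^m\,F_m\!\left(\frac{\xi}{1-et}\right)
=\sum_{k=0}^m\binom mk(-et)^{m-k}F_k(\xi).
\end{equation*}
So multiplying \eqref{ezero} by $\binom mk(-e)^{m-k}(1-e)^{-m}$ and
summing over $k$ gives \eqref{th2id}.
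\end{proof}

We close by examining the hypothesis on $a$ and $c$. The proofs above
do not depend on this discussion.

\begin{Remark}\label{rem}
For complex parameters, admissibility cannot in general be weakened to
the nonvanishing on $[0,1]$ of the factors in \eqref{main}. Take
$\alpha=\frac32$, $\beta=\frac12$, $a$ nonreal and
$c=(a+\frac12)^2+\delta$ with $\delta$ real, small and nonzero.
None of the factors involving $c$ vanishes on $[0,1]$. The equation
$c=(a+r)(a+t)$ with $r,t$ real forces $r+t=1$ and $rt=\frac14+\delta$,
so $(a,c)$ is admissible for $\delta>0$ but not for $\delta<0$.
The right-hand side of \eqref{main} is
\begin{equation*}
(c-(a+1)^2)\int_0^1\frac{h(t)\,dt}{c-(a+t)^2},\qquad
h(t)^2=\frac{t\,(c-a(a+t))}{(1-t)(c-(a+1)(a+t))}.
\end{equation*}
As $\delta$ passes through $0$, a simple pole crosses the path at
$t=\frac12$, where $h=\pm i$. By the residue theorem the expression
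jumps from the value $\pi/2$ by $\pm\pi(4a+3)/(4a+2)$, which is not
real. Hence \eqref{main} fails for small $\delta<0$, for both
continuous choices of $h$.

If $\beta$ is a positive integer, however, no branch has to be chosen,
and it is enough that $c\ne(a+t)^2$ for $t\in[0,1]$. Indeed, in
\eqref{main} and in \eqref{th2id} the factor $(c-a(a+t))^\beta$ then
clears the denominators $c-a(a+t)$ of the terminating ${}_2F_1$.
For fixed $a$, the integrals are thus holomorphic in $c$ off the arc
$\{(a+t)^2:0\le t\le1\}$. The complement of this arc is connected, and
all $c$ of large modulus are admissible.
\end{Remark}

\end{document}
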